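# A short proof of the Blaschke–Ma theorem on conformal envelopes of a sphere congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two surfaces in $S^n$ envelop the same congruence of 2-spheres and induce the same conformal structure. Blaschke ($n=3$) and Ma (all $n$) proved that, apart from Möbius congruent pairs, they form either a Darboux pair of isothermic surfaces or a dual pair of S-Willmore surfaces. We give a short proof for all $n$ that uses no Gauss, Codazzi or Ricci equation. In a separate complement we show that the alternative holds globally on a connected surface.

## 1. Introduction

### Previous work

Blaschke [2] proved the theorem in $S^3$; see also [13, Ch. 3]. Ma [14] proved it in $S^n$, and his is the simplest proof of the full statement that I know. Analogues for hypersurfaces and for timelike surfaces are due to Dajczer–Tojeiro [11] and Wang [16].

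Ma expands the second surface in the canonical Möbius frame of the first. Using the four structure equations of that frame, he expresses the hypotheses through five quantities $\mu,\xi,\theta,\rho,\zeta$. His classification then rests on two computed identities. One comes from the conformal Codazzi and Ricci equations, and the other from the conformal Gauss equation.

Parts of the theorem have other treatments. As Ma observes, the orientation-preserving case is implicit in Burstall's Clifford algebra description of Darboux transforms [4, §2.2]. Surfaces already known to share their mean curvature spheres can be treated through the conformal Gauss map [12, 5]. None of these results is used below.

### What is new

We treat the two surfaces symmetrically, using light-cone lifts $F,G$ with $\langle F,G\rangle=-1$. The proof rests on one observation:

> Wherever the spheres are not the mean curvature spheres of both surfaces, the lifts can be rescaled to have parallel tangent planes.

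Two conformal maps into a vector space with parallel tangent planes are the subject of Christoffel's elementary problem. We solve the cases we need in a few lines. They give the Darboux pairs and the trivial pairs.

The resulting proof is simpler in three respects.

- The frame equations, the three integrability equations and Ma's two identities are not needed, either by citation or by rederivation.
- The whole case distinction, including the isothermic and trivial cases, uses only first and second derivatives of the lifts. It relies on the reality of $F_{z\bar z}$ and $G_{z\bar z}$ in place of the integrability equations.
- The Hopf differential, the Schwarzian and the normal connection appear only in the last step, because the definition of an S-Willmore surface mentions them.

No assumption is made on umbilics or on the rank of the congruence. Section 4, which is not needed for Ma's theorem, adds a global statement that is not proved in [14].

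Several ingredients are classical. Closedness of $\langle dF,G\rangle$, with the resulting rescaling, is the standard description of Ribaucour congruences [3, 13], and such lifts of Darboux pairs occur in [6]. The arguments for parallel tangent planes go back to Christoffel [9] and, in higher codimension, Palmer [15]. The algebraic dichotomy in Step 1 is Ma's $\theta\rho=0$. The contribution here is the direct route from the hypotheses to these classical situations in every codimension.

## 2. Definitions and statement

All maps are smooth and $n\ge3$. We regard $S^n$ as the set of null lines in Minkowski space $\mathbb R^{n+1,1}$, on which $O(n+1,1)$ acts by Möbius transformations. The inner product is extended complex bilinearly, and a real subspace and its complexification are denoted by the same letter.

A *lift* of an immersed surface $f:M\to S^n$ is a local map $F$ into $\mathbb R^{n+1,1}$ that spans $f$. A coordinate $z=u+iv$ is conformal if $\langle F_z,F_z\rangle=0$. Differentiating this equation and $\langle F,F\rangle=0$ gives

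$$
\langle F,F_z\rangle=0,\qquad
\langle F_{z\bar z},F_z\rangle=\langle F_{z\bar z},F_{\bar z}\rangle=0,\qquad
\langle F_{z\bar z},F\rangle=-\langle F_z,F_{\bar z}\rangle<0. \tag{1}
$$

**Sphere congruences.** A *2-sphere congruence* is a smooth family $S=(S_p)_{p\in M}$ of subspaces of signature $(3,1)$. The sphere at $p$ consists of the null lines in $S_p$. The surface $f$ *envelops* $S$ if $F,F_u,F_v\in S$. If also $F_{z\bar z}\in S$, then $S$ is the *mean curvature sphere* of $f$. These conditions do not depend on the lift or the conformal coordinate.

An envelope carries an orientation of $T_pM$ to an orientation of the sphere at $p$. The correspondence between two envelopes *preserves orientation* at $p$ if they give the sphere the same orientation. Otherwise it *reverses orientation*, which Ma calls anti-conformal.

**Darboux pairs.** Conformal coordinates $(u,v)$ are *curvature line coordinates* if $F_{uv}\in\operatorname{span}(F,F_u,F_v)$. For the lift $(f,1)$ this says that the second fundamental form vanishes on $(\partial_u,\partial_v)$. A surface that locally has such coordinates is *isothermic*. Two envelopes of a congruence form a *Darboux pair* if they locally have common conformal curvature line coordinates. This is the characterization used in [14]. We shall also verify the definition by parallel sections (Remark 1).

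**S-Willmore surfaces.** Let $V$ be the mean curvature sphere of $f$, and let $D$ denote differentiation followed by orthogonal projection to $V^\perp$. Choose the lift with $\langle F_z,F_{\bar z}\rangle=\frac12$. Then $F_{zz}$ is orthogonal to $F,F_z,F_{\bar z}$, so its $V$-component is a multiple of $F$. The *Schwarzian* $s$ and the *Hopf differential* $\kappa$ are defined by

$$
F_{zz}=-\tfrac s2F+\kappa,\qquad \kappa\in V^\perp. \tag{2}
$$

The surface is *Willmore* if

$$
D_{\bar z}D_{\bar z}\kappa+\tfrac{\bar s}{2}\kappa=0.
$$

This is the form of the Willmore equation given in [7] and used in [14]. A Willmore surface is *S-Willmore* if $\kappa$ and $D_{\bar z}\kappa$ are linearly dependent. Two pointwise distinct S-Willmore surfaces are *dual* if they have the same conformal structure and the same mean curvature spheres (see also Remark 2).

Finally, a pair $f,\hat f$ is *trivial* on an open set if $\hat f=\sigma\circ f$ there for a fixed Möbius transformation $\sigma$.

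**Theorem (Blaschke, Ma).** *Let $M$ be a connected surface, and let $f,\hat f:M\to S^n$ be immersions with $f(p)\ne\hat f(p)$ for all $p$. Suppose that they induce the same conformal structure and envelop the same 2-sphere congruence $S$. Then exactly one of the following holds.*

**(A)** *The correspondence preserves orientation everywhere, and $f,\hat f$ are a Darboux pair of isothermic surfaces.*

**(B)** *The correspondence reverses orientation everywhere. Near each point of a dense open set, the pair is either trivial or a dual pair of S-Willmore surfaces with mean curvature sphere $S$. If it is trivial on no nonempty open set, it is such a dual pair on all of $M$.*

## 3. Proof

### Step 1. The two cases

On a conformal coordinate disc choose lifts $F,G$ of $f,\hat f$ with $\langle F,G\rangle=-1$. Let $T$ be the orthogonal complement of $\operatorname{span}(F,G)$ in $S$. It is a Euclidean plane.

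The vectors $F_z,G_z$ lie in $S$, and the inner products among $F,G$ are constant. Hence

$$
F_z=aF+X,\qquad G_z=-aG+Y,\qquad\text{where } a=-\langle F_z,G\rangle,\quad X,Y\in T. \tag{3}
$$

Since $f$ and $\hat f$ are conformal immersions, $X$ and $Y$ are nonzero null vectors. A complexified Euclidean plane has exactly two null lines, and they are conjugate. So for some complex $\lambda\ne0$,

$$
\text{(A)}\quad Y=\lambda\bar X\qquad\text{or}\qquad\text{(B)}\quad Y=\lambda X .
$$

To interpret this, fix $p$. The sphere at $p$ has the two stereographic parametrizations

$$
x\mapsto[F+x+\tfrac12|x|^2G],\qquad y\mapsto[G+y+\tfrac12|y|^2F]\qquad(x,y\in T_p).
$$

In the first, $df(\partial_z)$ is $X$. In the second, $d\hat f(\partial_z)$ is $Y$. The transition map $y=2x/|x|^2$ reverses orientation. Thus the correspondence preserves orientation in case (A) and reverses it in case (B). The two conditions are closed and mutually exclusive, so one of them holds on all of $M$.

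### Step 2. Making the tangent planes parallel

*If $\langle\bar X,Y\rangle$ is real on a disc, the lifts can be chosen there so that $a=0$.*

Indeed, (3) gives $a_{\bar z}=-\langle F_{z\bar z},G\rangle-|a|^2-\langle X,\bar Y\rangle$. The first two terms are real, so

$$
\operatorname{Im}a_{\bar z}=\operatorname{Im}\langle\bar X,Y\rangle. \tag{4}
$$

If this vanishes, the real form $a\,dz+\bar a\,d\bar z$ is closed, so $a=h_z$ for a real function $h$. The lifts $e^{-h}F$ and $e^hG$ then have $a=0$. This rescaling multiplies $\lambda$ by the positive function $e^{2h}$.

### Step 3. Case (A) gives a Darboux pair

Here $\langle\bar X,Y\rangle=\lambda\langle\bar X,\bar X\rangle=0$. By Step 2 we may assume

$$
G_z=\lambda F_{\bar z}.
$$

The function $q=\langle F_z,G_z\rangle=\lambda\langle F_z,F_{\bar z}\rangle$ has no zeros. It is holomorphic, since by (1)

$$
q_{\bar z}=\lambda\langle F_{z\bar z},F_{\bar z}\rangle+\bar\lambda^{-1}\langle G_{\bar z},G_{z\bar z}\rangle=0 .
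$$

Replace $z$ by the local coordinate $\int\sqrt q\,dz$. Then $q=1$, so $\lambda$ is real, and

$$
G_u=\lambda F_u,\qquad G_v=-\lambda F_v. \tag{5}
$$

Now $G_{uv}=G_{vu}$ reads $2\lambda F_{uv}=-\lambda_vF_u-\lambda_uF_v$. Hence both $F_{uv}$ and $G_{uv}=(\lambda F_u)_v$ lie in $\operatorname{span}(F_u,F_v)=\operatorname{span}(G_u,G_v)$. So $(u,v)$ are conformal curvature line coordinates for both surfaces. This proves (A).

### Step 4. Case (B) is trivial where $S$ is not the mean curvature sphere

Here $G_z+aG=\lambda(F_z-aF)$. Apply $\partial_{\bar z}$ and project to $S^\perp$:

$$
(G_{z\bar z})^\perp=\lambda\,(F_{z\bar z})^\perp. \tag{6}
$$

Let $U\subset M$ be the open set where these two vectors are nonzero. Off $U$ both vanish, so $S$ is the mean curvature sphere of both surfaces there.

On $U$ the function $\lambda$ is real, because both projected vectors in (6) are real. Thus $\langle\bar X,Y\rangle=\lambda\langle\bar X,X\rangle$ is real. By Step 2, on any disc in $U$ we may assume

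$$
dG=\lambda\,dF .
$$

Then $d\lambda\wedge dF=0$, and since $F_u,F_v$ are independent, $\lambda$ is constant. So $C=G-\lambda F$ is a constant vector, with $\langle C,C\rangle=2\lambda\neq0$. The reflection in $C^\perp$ sends $F$ to

$$
F-2\frac{\langle F,C\rangle}{\langle C,C\rangle}C=F+\frac C\lambda=\frac G\lambda .
$$

The pair is therefore trivial near each point of $U$.

### Step 5. The rest of case (B) is S-Willmore

Work on an open set disjoint from $U$, where $S$ is the mean curvature sphere of both surfaces. Choose $F$ as in (2), keeping $\langle F,G\rangle=-1$. Since $\langle X,Y\rangle=0$, equations (2) and (3) give

$$
a_z=-\langle F_{zz},G\rangle-\langle F_z,G_z\rangle=-\tfrac s2-a^2. \tag{7}
$$

Consider the real vector

$$
L=F_{z\bar z}-\bar aF_z-aF_{\bar z}.
$$

By (1),

$$
\langle L,X\rangle=\langle L,F_z\rangle-a\langle L,F\rangle=-a\langle F_z,F_{\bar z}\rangle+a\langle F_z,F_{\bar z}\rangle=0 .
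$$

Being real, $L$ is also orthogonal to $\bar X$, and hence to $T$. As $L\in S$, it follows that $L\in\operatorname{span}(F,G)$, and so $L_z\in S$. By (2), the $S^\perp$-component of $L_z$ is $D_{\bar z}\kappa-\bar a\kappa$. Therefore

$$
D_{\bar z}\kappa=\bar a\,\kappa .
$$

Differentiating once more and using the conjugate of (7),

$$
D_{\bar z}D_{\bar z}\kappa=(\bar a_{\bar z}+\bar a^2)\kappa=-\tfrac{\bar s}2\kappa .
$$

So $f$ is S-Willmore. The hypotheses of this step are symmetric in the two surfaces, so $\hat f$ is S-Willmore too, and they are dual.

The union of $U$ and the interior of $M\setminus U$ is open and dense. If the pair is trivial on no nonempty open set, then $U$ is empty by Step 4. This proves (B). ∎

**Remark 1.** In the gauge-theoretic definition [8, §1.3], $\hat f$ is a Darboux transform of $f$ if it is parallel for $d+\eta$, where $\eta$ is a nonzero closed 1-form with values in $f\wedge f^\perp$. Here $(x\wedge y)w=\langle x,w\rangle y-\langle y,w\rangle x$, and the spectral parameter is absorbed into $\eta$.

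With the lifts of Step 3, take $\eta=F\wedge dG$. By (5),

$$
d\eta(\partial_u,\partial_v)=F_u\wedge G_v-F_v\wedge G_u=0 .
$$

Also $\eta G=-dG$, so $(d+\eta)G=0$. Thus case (A) gives a Darboux pair in this sense as well.

**Remark 2.** In Step 5 we have $\langle L,F\rangle=-\frac12$, so $G\equiv2L$ modulo $F$. With $\mu=-2a$ this reads

$$
G\equiv2F_{z\bar z}+\bar\mu F_z+\mu F_{\bar z}\pmod F,\qquad D_{\bar z}\kappa+\tfrac{\bar\mu}2\kappa=0 .
$$

This is the explicit formula for the dual surface in [14].

## 4. Complement: the alternative is global

Ma's argument, like Section 3, treats the trivial and S-Willmore cases on open sets. This leaves open whether a smooth pair can pass from one case to the other. We exclude that using the unique continuation theorem of Carleman and Aronszajn [10, 1], in the following form.

> Let $\psi$ be a smooth real function on a connected open subset of $\mathbb C$, with $|\psi_{z\bar z}|\le c|\psi|$ for a locally bounded function $c$. If $\psi$ vanishes on a nonempty open set, then $\psi\equiv0$.

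**Proposition.** *In case (B), the pair is trivial on all of $M$, or it is a dual pair of S-Willmore surfaces on all of $M$.*

*Proof.* The proof in Step 5 that $L\perp T$ uses only (1) and (3). It is therefore valid at every point and for all lifts with $\langle F,G\rangle=-1$. Since

$$
X_{\bar z}=L+\bar aX+(|a|^2-a_{\bar z})F,
$$

the $T$-component of $X_{\bar z}$ is $\bar aX$. Exchanging $F$ and $G$ shows that the $T$-component of $Y_{\bar z}$ is $-\bar aY$. Differentiating $Y=\lambda X$ now gives

$$
\lambda_{\bar z}=-2\bar a\lambda .
$$

On a coordinate disc, rescale the lifts so that $|\lambda|=1$, and write $\lambda=e^{i\varphi}$ with $\varphi$ real. Then $a=\frac i2\varphi_z$, and (4) becomes

$$
\varphi_{z\bar z}=2\langle X,\bar X\rangle\sin\varphi. \tag{8}
$$

Reality of $\lambda$ does not depend on the lifts or the coordinate. Let $Z\subset M$ be the interior of the set where $\lambda$ is real. If a coordinate disc meets $Z$, then for some integer $k$ the function $\psi=\varphi-k\pi$ vanishes on a nonempty open subset of it. By (8), $|\psi_{z\bar z}|\le2\langle X,\bar X\rangle|\psi|$, so $\psi$ vanishes on the whole disc. Thus $Z$ is closed as well as open.

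If $Z$ is empty, then so is $U\subset Z$, and Step 5 applies on all of $M$.

If $Z=M$, consider the line spanned by $G-\lambda F$, which does not depend on the lifts or the coordinate. The argument of Step 4 shows that it is locally constant, hence constant. The reflection in its orthogonal complement carries $f$ to $\hat f$ on all of $M$. ∎
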